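\documentclass[a4paper,11pt,oneside]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Uniform Growth Rate Gap for Stable Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cordes, Russell, Spriano, and Zalloum asked whether the growth rate of a Morse local-to-global group can be approximated by those of its infinite-index stable subgroups. The question was open even for right-angled Artin groups. We prove that if an acylindrically hyperbolic group contains $F_2\times\mathbb Z$, then in every word metric all of its stable subgroups share one growth gap. This covers the convex cocompact subgroups of mapping class groups. For special groups we show that $F_2\times\mathbb Z$ is the only obstruction. In particular, the answer for a non-abelian right-angled Artin group is positive exactly when it is a free product of abelian groups.
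\end{abstract}

\section{Introduction}

Stable subgroups were introduced by Durham and Taylor \cite{DT} as a version of quasi-convexity that makes sense in any finitely generated group. In mapping class groups they are the convex cocompact subgroups. This paper is about how fast they can grow.

Let $G$ be a group with a finite symmetric generating set $S$, and let $B(n)$ be the ball of radius $n$ in the word metric. The \emph{growth rate} of a subset $A\subseteq G$ is
\[
\omega(A)=\limsup_{n\to\infty}\frac{\log\sharp(A\cap B(n))}{n}.
\]

Dahmani, Futer, and Wise \cite{DFW} proved that $\omega(H)<\omega(G)$ when $H$ is a quasi-convex subgroup of infinite index in a non-elementary hyperbolic group $G$. For stable subgroups of Morse local-to-global groups, this inequality is due to Cordes, Russell, Spriano, and Zalloum \cite{CRSZ} under extra algebraic assumptions, which Han and Liu \cite{HL} removed. Related gaps appear in \cite{Leg,Rag}. In all these results the size of the gap depends on $H$.

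On the other side, Li and Wise \cite{LW} found, in special groups, infinite-index quasi-convex subgroups whose growth rates tend to that of the ambient group. Such subgroups need not be stable. This led to the following question \cite[Problem 7 of the arXiv version]{CRSZ}: does a Morse local-to-global group $G$ contain infinite-index stable subgroups $H_k$ with $\omega(H_k)\to\omega(G)$? The authors point out that it is open even for right-angled Artin groups. Our first theorem shows that the answer is very often negative.

\begin{Theorem}\label{thm:gap}
Let $G$ be a finitely generated acylindrically hyperbolic group and let $P<G$ be a non-amenable subgroup. For every finite symmetric generating set there is $\eta>0$ such that
\[
\omega(H)\le\omega(G)-\eta
\]
for every subgroup $H$ that meets each conjugate of $P$ in an amenable subgroup.

If $P$ contains no Morse element of $G$, for instance if $P\cong F_2\times\mathbb Z$, then this holds for all stable subgroups $H$.
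\end{Theorem}

The constant $\eta$ does not depend on the Morse gauge of $H$.

\begin{Corollary}\label{cor:examples}
Let $G$ be one of the following groups, with any finite symmetric generating set.
\begin{enumerate}
\item The mapping class group of an oriented surface of genus $g$ with $p$ punctures, where $3g-3+p\ge2$.
\item $\mathrm{Out}(F_n)$ with $n\ge3$.
\item A group that acts geometrically on a CAT(0) space and contains $F_2\times\mathbb Z$.
\item A closed $3$-manifold group that contains $F_2\times\mathbb Z$.
\end{enumerate}
Then
\[
\sup\{\omega(H):H<G\text{ is stable}\}<\omega(G).
\]
In case 1 there is also a uniform gap for all purely pseudo-Anosov subgroups, finitely generated or not.
\end{Corollary}

Our second theorem is a converse. A group is \emph{virtually compact special} if some finite-index subgroup is the fundamental group of a compact special cube complex \cite{HW}.

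\begin{Theorem}\label{thm:nogap}
Let $G$ be virtually compact special and not virtually abelian. If $G$ does not contain $F_2\times\mathbb Z$, then for every finite symmetric generating set there are infinite-index stable subgroups $H_k$ with $\omega(H_k)\to\omega(G)$.
\end{Theorem}

The two theorems together settle the question for special groups.

\begin{Corollary}\label{cor:special}
Let $G$ be a right-angled Coxeter group or the fundamental group of a compact special cube complex, and suppose that $G$ is not virtually abelian. Fix any finite symmetric generating set. Then $\omega(G)$ is a limit of growth rates of infinite-index stable subgroups if and only if $G$ does not contain $F_2\times\mathbb Z$.

For a non-abelian right-angled Artin group, this happens if and only if the defining graph is a disjoint union of complete graphs.
\end{Corollary}

Uniform gaps go back to Corlette \cite{Cor}. For proper actions on hyperbolic spaces, Coulon, Dal'Bo, and Sambusetti \cite{CDS} and Coulon, Dougall, Schapira, and Tapie \cite{CDST} obtained them from a spectral gap of quasi-regular representations; see also \cite{SY}. We take from them the idea of bounding $\omega(H)$ by an operator norm on $\ell^2(G/H)$. Their arguments use hyperbolicity of the space in which growth is measured, and our Cayley graphs are not hyperbolic. We use instead an insertion count, in the spirit of Kesten's pattern theorem \cite{Kes}. Its main outside input is a recent theorem of Ding and Yang \cite{DY}, stated below as Theorem \ref{thm:DY}. Along the way we need purely exponential growth of word metrics, which is left open in \cite{DY}, and we prove it in Proposition \ref{prop:pure}. The construction behind Theorem \ref{thm:nogap} cuts along hyperplanes, as in \cite{LW}.

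Two things are not done here. We do not treat Morse local-to-global groups that fail to be acylindrically hyperbolic; such groups exist by \cite{AZ}. We also do not decide whether a single infinite stable subgroup of infinite index has a gap in an arbitrary finitely generated group, which is the second half of \cite[Problem 5]{CRSZ}.

\paragraph{\textbf{The structure of this paper.}}
Section \ref{sec:prelim} fixes notation and gives an operator criterion for a growth gap. Section \ref{sec:regular} studies paths that make linear progress in an auxiliary hyperbolic space. Section \ref{sec:insert} contains the insertion count and the proof of Theorem \ref{thm:gap}. Section \ref{sec:large} constructs stable subgroups of almost full growth and proves Theorem \ref{thm:nogap}.

\section{Preliminary}\label{sec:prelim}

\subsection{Notations and conventions}

We write $|g|$ for the word length, $d_S$ for the word metric, $\Sigma(n)=\{g:|g|=n\}$, and $\omega=\omega(G)$. A \emph{path} is an edge path in the Cayley graph, given by its sequence of vertices. The groups we consider have exponential growth. Since $\sharp\Sigma(n)$ is submultiplicative,
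\[
e^{\omega n}\le\sharp\Sigma(n)\le e^{\omega n+o(n)}.
\]

\begin{Definition}
A finitely generated subgroup $H<G$ is \emph{stable} if it is undistorted and any two quasi-geodesics of $G$ with the same endpoints in $H$ are at Hausdorff distance bounded in terms of their constants. An element $g$ of infinite order is \emph{Morse} if $\langle g\rangle$ is stable.
\end{Definition}

We use the following standard facts \cite{DT,Tra}. Stable subgroups are hyperbolic, and their elements of infinite order are Morse in $G$. If $g$ is Morse, then $\langle g\rangle$ has finite index in the centralizer of $g$.

From now on $G$ is finitely generated and acylindrically hyperbolic \cite{Osi}. Fix a non-elementary acylindrical action on a geodesic hyperbolic space $(X,d)$ and a basepoint $o$. Acylindricity implies that for each $\kappa$ there is $T_0$ such that, whenever $d(x,y)\ge T_0$, only finitely many elements of $G$ move both $x$ and $y$ by at most $\kappa$. Put $\|g\|=d(o,go)$, and rescale $d$ so that $\|g\|\le|g|$.

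Let $(x|y)_z$ be the Gromov product. For $w\in X$, the \emph{height} $h_w(x)=(x|w)_o$ is a $1$-Lipschitz function with values in $[0,d(o,w)]$. For $g\in G$ we write $h_w(g)$ for $h_w(go)$. By tree approximation, we can fix $\delta\ge1$ with the following two properties.
\begin{itemize}
\item[(H1)] $(x|z)_v\ge\min\{(x|y)_v,(y|z)_v\}-\delta$ for all $x,y,z,v\in X$.
\item[(H2)] If $h_w(x)\le r-\delta$ and $h_w(y)\ge r+\delta$, then $[x,y]$ passes within $\delta$ of the point of $[o,w]$ at distance $r$ from $o$.
\end{itemize}

The next lemma is a standard form of the extension lemma; compare \cite{Yan}.

\begin{Lemma}\label{lem:extension}
Let $N$ be an infinite normal subgroup of $G$. There are a finite set $E\subseteq N$ and a constant $K_0$ such that, for all $x,y\in X$, some $e\in E$ satisfies $(x|ey)_o\le K_0$.
\end{Lemma}

\begin{proof}
The action of $N$ is non-elementary \cite[Lemma 7.1]{Osi}. High powers of three independent loxodromic elements give $e_1,e_2,e_3\in N$ and $\kappa$ such that $\|e_i\|>2\kappa+4\delta$ and
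\[
(e_io|e_jo)_o\le\kappa,\qquad (e_i^{-1}o|e_j^{-1}o)_o\le\kappa\qquad(i\neq j).
\]
By (H1), at most one $i$ has $(x|e_io)_o>\kappa+\delta$, and at most one has $(y|e_i^{-1}o)_o>\kappa+\delta$. For a remaining index,
\[
(e_io|e_iy)_o=\|e_i\|-(y|e_i^{-1}o)_o>\kappa+3\delta.
\]
Then (H1) gives $(x|e_iy)_o\le\kappa+2\delta$.
\end{proof}

Ding and Yang prove the following for every action with two independent strongly contracting WPD elements, and so for our action. It is their growth gap for short displacement.

\begin{Theorem}[\cite{DY}]\label{thm:DY}
There are $\varepsilon\in(0,1]$ and $c,C_0>0$ such that, for all $n$,
\[
\sharp\{g\in\Sigma(n):\|g\|\le2\varepsilon n\}\le C_0e^{(\omega-c)n}.
\]
\end{Theorem}

The constants $\varepsilon,c,C_0$ are fixed for the rest of the paper.

\subsection{Growth gap criterion}

For $H<G$, let $\pi_H$ be the representation of $G$ on $\ell^2(G/H)$. For a finitely supported function $\phi\ge0$ on $G$, put $\pi_H(\phi)=\sum_g\phi(g)\pi_H(g)$. This operator has non-negative entries. So its norm is monotone in $\phi$, and it is at most $\sum_g\phi(g)$.

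\begin{Lemma}\label{lem:criterion}
Let $0<\eta<\omega$. If $\|\pi_H(1_{\Sigma(n)})\|\le e^{(\omega-\eta)n}$ for some $n\ge1$, then $\omega(H)\le\omega-\eta$.
\end{Lemma}

\begin{proof}
For $0\le j<n$ we have $1_{\Sigma(kn+j)}\le 1_{\Sigma(n)}^{*k}*1_{\Sigma(j)}$. Hence
\[
\sharp(H\cap\Sigma(kn+j))=\langle\pi_H(1_{\Sigma(kn+j)})\delta_H,\delta_H\rangle\le e^{(\omega-\eta)kn}\,\sharp\Sigma(j).\qedhere
\]
\end{proof}

\section{Properties of regular paths}\label{sec:regular}

Given a height $h=h_w$, we say that a path \emph{crosses} $[a,b]$ if it has a vertex of height at most $a$ and a vertex of height at least $b$. Two paths that cross an interval at a definite speed must come close in $G$. Similar uses of acylindricity and of the WPD condition appear in \cite{Cho,DY}.

\begin{Lemma}\label{lem:meet}
There are $T,D\ge1$ with the following property. Let $w\in X$ and $b-a\ge T$. If two paths of length at most $18(b-a)/\varepsilon$ cross $[a,b]$, then a vertex of one is within $d_S$-distance $D$ of a vertex of the other.
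\end{Lemma}

\begin{proof}
Let $T_0$ be the acylindricity constant for $\kappa=4\delta+4$. Put $T=T_0+4\delta+3$, $M_0=72T/\varepsilon$ and $k=\lfloor(b-a)/T\rfloor$. Each path has length at most $kM_0/2$.

After passing to subpaths and reorienting, both paths start at height at most $a$ and end at height at least $b$. On each path, mark the first vertex of height at least $a+iT$, for $0\le i\le k$. Its height is at most $a+iT+1$. On each path, fewer than $k/2$ of the $k$ subpaths between consecutive marks are longer than $M_0$. So for some $i$ both $i$-th subpaths have length at most $M_0$. Say they run from $x$ to $xu$ and from $y$ to $yv$, with $u,v\in B(M_0)$.

By (H2), the geodesics $x[o,uo]$ and $y[o,vo]$ both pass within $\delta$ of the points of $[o,w]$ at distances $a+iT+1+\delta$ and $a+(i+1)T-\delta$ from $o$. Fix, once and for all, a finite set $Z\subseteq X$ whose $1$-neighborhood contains $[o,uo]$ for each $u\in B(M_0)$. Then $g=x^{-1}y$ satisfies
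\[
d(z_1,gz_1')\le2\delta+2,\qquad d(z_2,gz_2')\le2\delta+2,\qquad d(z_1,z_2)\ge T_0
\]
for some $z_1,z_2,z_1',z_2'\in Z$. If $g$ and $g'$ satisfy this for the same four points, then $g'g^{-1}$ moves $z_1$ and $z_2$ by at most $4\delta+4$. Hence $x^{-1}y$ lies in a fixed finite set.
\end{proof}

\begin{Definition}
A path $(u_0,\dots,u_n)$ is \emph{$K$-regular} if $d(u_0o,u_jo)\ge\varepsilon j-K$ for all $j$. A \emph{$(K,R)$-splitting} of $g\in G$ consists of
\begin{itemize}
\item a factorization $g=pxq$ with $|x|\le R$ and $(o|go)_{po}\le K$,
\item a $K$-regular path $\alpha$ from $p$ to $1$, and a $K$-regular path $\beta$ from $px$ to $g$.
\end{itemize}
\end{Definition}

The paths in a splitting need not be geodesic. The linear dependence on $R$ in the next lemma will be important.

\begin{Lemma}\label{lem:splitting}
For each $K$ there is $C\ge1$ such that every $(K,R)$-splitting with $R\ge1$ has the following properties, where $h=h_{go}$.
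\begin{enumerate}
\item $h(\alpha_j)\le h(p)-\varepsilon j+CR$ and $h(\beta_j)\ge h(p)+\varepsilon j-CR$ for all $j$.
\item Every word geodesic from $1$ to $g$ passes within $CR$ of $p$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We first show that a $K$-regular path $(u_0,\dots,u_n)$ satisfies
\begin{equation}\label{eq:direction}
(u_jo|u_no)_{u_0o}\ge\varepsilon j-K_1,
\end{equation}
with $K_1$ depending only on $K$. Repeated use of (H1) gives $(u_io|u_{i'}o)_{u_0o}\ge\varepsilon i-K-1-a\delta$ whenever $i\le i'\le i+2^a$. Apply this to consecutive terms of the sequence $j_a=\min\{j+2^a-1,n\}$, $a\ge0$, and use (H1) again along that sequence. We get \eqref{eq:direction} with
\[
K_1=K+1+\max_{a\ge0}\big((2a+1)\delta-\varepsilon(2^a-1)\big).
\]

(1) Put $z=pxo$ and $y=\beta_jo$. Then $(o|go)_z\le K+R$, and
\[
h(y)-h(z)=(y|go)_z-(y|o)_z.
\]
Suppose that $\varepsilon j-K_1>K+R+\delta$. Then \eqref{eq:direction} and (H1) give $(y|o)_z\le K+R+\delta$, so
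\[
h(y)-h(z)\ge\varepsilon j-K_1-K-R-\delta.
\]
Otherwise $j$ is bounded by a constant times $R$, and $h(y)-h(z)\ge-j$ is enough. Since $|h(z)-h(p)|\le R$, this proves the bound for $\beta$. The bound for $\alpha$ follows in the same way, with $z=po$ and the roles of $o$ and $go$ exchanged.

(2) Let $\sigma$ be a geodesic from $1$ to $g$. Choose $i,j$ with $i+j$ minimal such that $\sigma$ passes within $D$ of both $\alpha_i$ and $\beta_j$. Such indices exist, because $\sigma$ joins the far endpoints of $\alpha$ and $\beta$.

Suppose that $i\ge j$ and that $i/R$ exceeds a large constant. The subpath of $\sigma$ between the two nearby vertices has length at most $2i+R+2D\le3i$. By (1), this subpath and $(\alpha_0,\dots,\alpha_{\lfloor i/2\rfloor})$ both cross
\[
[h(p)-\varepsilon i/3,\ h(p)-\varepsilon i/6].
\]
By Lemma \ref{lem:meet}, $\sigma$ passes within $D$ of some $\alpha_{i'}$ with $i'\le i/2$. This contradicts minimality. If $j\ge i$, argue in the same way with $\beta$ and $[h(p)+\varepsilon j/6,h(p)+\varepsilon j/3]$.

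So $i$ is bounded by a constant times $R$, and $d_S(p,\sigma)\le i+D$. Enlarging $C$ finishes the proof.
\end{proof}

Until Section \ref{sec:large}, let $E$ and $K_0$ be given by Lemma \ref{lem:extension} for $N=G$, and let $\ell=\max_{e\in E}|e|$.

\begin{Proposition}\label{prop:pure}
There is $C_1$ such that $\sharp\Sigma(n)\le C_1e^{\omega n}$ for all $n$.
\end{Proposition}

\begin{proof}
Put $A(n)=\max_{m\le n}e^{-\omega m}\sharp\Sigma(m)$, and let $m\le n$ attain this maximum. Choose $K\ge K_0$ with $\sum_{j>K}C_0e^{-cj}\le1/2$.

A geodesic from $1$ that is not $K$-regular has a prefix $u$ of length $j>K$ with $\|u\|\le\varepsilon j$. By Theorem \ref{thm:DY}, the number of elements of $\Sigma(m)$ at the end of such a geodesic is at most
\[
\sum_{K<j\le m}C_0e^{(\omega-c)j}\,\sharp\Sigma(m-j)\le\tfrac12A(n)e^{\omega m}=\tfrac12\sharp\Sigma(m).
\]
So there are at least $(\sharp\Sigma(m))^2/4$ pairs $(p,q)\in\Sigma(m)^2$ such that $p^{-1}$ and $q$ are joined to $1$ by $K$-regular geodesics starting at $1$.

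For each such pair choose $e\in E$ with $(p^{-1}o|eqo)_o\le K_0$. Then $g=peq$ is a $(K,\ell)$-splitting. By Lemma \ref{lem:splitting}(2), $p$ is within $C\ell$ of a fixed geodesic from $1$ to $g$. Since $|p|=m$, the element $g$ comes from a bounded number of pairs. Thus $(\sharp\Sigma(m))^2$ is at most a constant times $\sharp B(2m+\ell)$, and so
\[
A(n)^2\le C'A(2n+\ell)
\]
for a constant $C'$. If $A(n_0)>C'$ for some $n_0$, then iterating this inequality shows that $A$ grows exponentially along the sequence $2^k(n_0+\ell)-\ell$. This is impossible, because $A(n)=e^{o(n)}$.
\end{proof}

For each $g\in\Sigma(n)$, fix a geodesic $(g_0,\dots,g_n)$ from $1$ to $g$. Call $t\in\{0,\dots,n\}$ a \emph{regular time} of $g$ if both $(g_t,g_{t-1},\dots,g_0)$ and $(g_t,g_{t+1},\dots,g_n)$ are $K$-regular. If $t$ is not regular, then a subword $u$ of some length $j>K$, starting or ending at time $t$, has $\|u\|\le\varepsilon j$. For fixed $t$, at most $2\sum_{j>K}C_0C_1^2e^{\omega n-cj}$ elements $g$ have this property. We now fix $K\ge K_0$ so large that
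\begin{equation}\label{eq:regular}
\sharp\{g\in\Sigma(n):t\text{ is not a regular time of }g\}\le e^{\omega n}/8\qquad(0\le t\le n).
\end{equation}

\section{Inserting random elements}\label{sec:insert}

This section proves the following estimate, and deduces Theorem \ref{thm:gap} from it.

\begin{Proposition}\label{prop:spectral}
Let $\nu$ be a finitely supported probability measure on $G$, and let $\lambda<1$. There is $\eta>0$ such that $\omega(H)\le\omega-\eta$ for every $H<G$ with $\|\pi_H(\nu)\|\le\lambda$.
\end{Proposition}

The plan is to show that most elements of $\Sigma(n)$ have many efficient factorizations $ufv$, with $f$ a random sample from $\mu=\nu^{*r}$. The comparison loses only a polynomial in $r$, while $\|\pi_H(\mu)\|$ decays exponentially in $r$.

Suppose that $\nu$ is supported in $B(r_0)$, with $r_0\ge1$. Put $R=rr_0+\ell$. The integer $r$ will be chosen first, and then $n$. The constants $C_2,C_3,\dots$ depend on neither of them.

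A \emph{triple} $(g,t,f)$ consists of $g\in\Sigma(n)$, a regular time $t$ of $g$, and $f\in\operatorname{supp}\mu$. Its \emph{weight} is $\mu(f)$. Put $p=g_t$ and $q=p^{-1}g$. Choose $e\in E$ with $(p^{-1}o|efqo)_o\le K_0$, and define
\[
\Phi(g,t,f)=p\,ef\,q.
\]
The two parts of the fixed geodesic of $g$ make this a $(K,R)$-splitting. Let $W=CR$ be the bound in Lemma \ref{lem:splitting}. By part (2) of that lemma, $g'=\Phi(g,t,f)$ satisfies $n-2W-R\le|g'|\le n+R$. So there is an integer $M$, depending only on $r$, with $R\le M\le C_2R$ and
\begin{equation}\label{eq:M}
\big|n-|g'|\big|+\ell+2D\le M.
\end{equation}

For $g\in\Sigma(n)$, define
\[
\rho(g)=\sum_{\substack{g=ufv\\|u|+|v|\le n+M}}\mu(f)\,e^{-\omega(|u|+|v|-n)}.
\]
This is a weighted count of the efficient factorizations of $g$. It controls the multiplicity of $\Phi$.

\begin{Lemma}\label{lem:fibre}
There is $N_r$, independent of $n$, such that if $g'=\Phi(g,t,f)$, then the total weight of $\Phi^{-1}(g')$ is at most
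\[
C_3\,e^{\omega(n-|g'|)}\rho(g)+N_r.
\]
\end{Lemma}

\begin{proof}
Let $p,e,q,\alpha,\beta$ be the data of $(g,t,f)$. Let $(\tilde g,\tilde t,\tilde f)$ be any triple in $\Phi^{-1}(g')$, with data $\tilde p,\tilde e,\tilde q,\tilde\alpha,\tilde\beta$. Note that $|\tilde p|+|\tilde q|=n$. Given $g'$, this triple is determined by $\tilde e$, $\tilde f$ and either one of $\tilde p,\tilde q$.

Put $h=h_{g'o}$ and $\Delta=2(W+T)$. Recall that $\alpha,\tilde\alpha$ end at $1$, where $h$ is minimal, and that $\beta,\tilde\beta$ end at $g'$, where $h$ is maximal. We split the triples into three cases.

\medskip\noindent\textbf{Case 1:} $\Lambda:=h(p)-h(\tilde p)\ge\Delta$.

By Lemma \ref{lem:splitting}(1), both $\alpha$ and $\tilde\beta$ cross $[h(\tilde p)+R,h(p)]$ within their first $3\Lambda/\varepsilon$ steps. This interval has length at least $\Lambda/2\ge T$. By Lemma \ref{lem:meet}, there are $s\le t$ and $k$ with $d_S(g_s,\tilde\beta_k)\le D$.

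Put $u=\tilde p\tilde e$ and $v=(u\tilde f)^{-1}g$, so that $g=u\tilde fv$ and $u\tilde f=\tilde\beta_0$. Passing between $g_s$ and $\tilde\beta_k$ in the two possible directions gives
\[
|v|\le k+D+(n-s),\qquad |g'|\le s+D+(|\tilde q|-k).
\]
Adding these and using $|u|\le|\tilde p|+\ell$, we obtain
\begin{equation}\label{eq:transfer}
|u|+|v|-n\le n-|g'|+\ell+2D.
\end{equation}
By \eqref{eq:M}, the factorization $g=u\tilde fv$ occurs in $\rho(g)$. It contributes at least
\[
\mu(\tilde f)\,e^{-\omega(n-|g'|)}e^{-\omega(\ell+2D)}.
\]
Each factorization arises from at most $\sharp E$ triples. So the triples in this case have total weight at most $\sharp E\cdot e^{\omega(\ell+2D)}e^{\omega(n-|g'|)}\rho(g)$.

\medskip\noindent\textbf{Case 2:} $h(\tilde p)-h(p)\ge\Delta$.

The same argument, applied to $\beta$ and $\tilde\alpha$, gives $s$ and $k\le\tilde t$ with $d_S(\beta_s,\tilde g_k)\le D$. Since $\beta_s^{-1}g'=g_{t+s}^{-1}g$, we have $g=u\tilde fv$ with
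\[
u=g_{t+s}\,\beta_s^{-1}\tilde p\,\tilde e,\qquad v=\tilde q.
\]
Here
\[
|u|\le(t+s)+D+(|\tilde p|-k)+\ell,\qquad |g'|\le k+D+(n-t-s).
\]
So \eqref{eq:transfer} holds again, and we get the same bound as in Case 1.

\medskip\noindent\textbf{Case 3:} $|h(p)-h(\tilde p)|<\Delta$.

Put $b=\min\{h(p),h(\tilde p)\}$. If $b\ge\Delta$, then $\alpha$ and $\tilde\alpha$ both cross $[b-\Delta,b]$ within their first $4\Delta/\varepsilon$ steps. If $b<\Delta$, then Lemma \ref{lem:splitting}(1) gives $|p|,|\tilde p|\le3\Delta/\varepsilon$. In either event $d_S(p,\tilde p)\le8\Delta/\varepsilon+D$, using Lemma \ref{lem:meet} in the first. So these triples have total weight at most
\[
N_r=\sharp E\cdot\sharp B(8\Delta/\varepsilon+D).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spectral}]
Partition $\Sigma(n)$ into three sets.
\begin{itemize}
\item $\Sigma_1$ consists of the elements with fewer than $(n+1)/2$ regular times.
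\item $\Sigma_2$ consists of the other elements with $\rho(g)\le n/R^2$.
\item $\Sigma_3$ is the rest.
\end{itemize}
By \eqref{eq:regular}, $\sharp\Sigma_1\le e^{\omega n}/4$.

The triples $(g,t,f)$ with $g\in\Sigma_2$ have total weight at least $n\,\sharp\Sigma_2/2$. Group them by their image $g'$, whose length is within $M$ of $n$. Lemma \ref{lem:fibre} and Proposition \ref{prop:pure} give
\[
\frac n2\,\sharp\Sigma_2\le(2M+1)\,C_1C_3\,e^{\omega n}\frac{n}{R^2}+N_r\,\sharp B(n+M).
\]
Hence, for some $N_r'$ independent of $n$,
\begin{equation}\label{eq:bad}
\sharp\Sigma_2\le\Big(\frac{C_4}{R}+\frac{N_r'}{n}\Big)e^{\omega n}.
\end{equation}

On $\Sigma_3$ we have $1\le R^2\rho/n$. Any factorization that contributes to $\rho$ has $|u|+|v|\ge n-R$. Therefore
\[
1_{\Sigma_3}\le\frac{R^2}{n}\sum_{n-M\le|u|+|v|\le n+M}e^{-\omega(|u|+|v|-n)}\,\delta_u*\mu*\delta_v.
\]
By Proposition \ref{prop:pure}, the coefficients in this sum add up to at most $(2M+1)(n+M+1)C_1^2e^{\omega n}$. So if $n>M$ and $\|\pi_H(\nu)\|\le\lambda$, then
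\begin{equation}\label{eq:good}
\|\pi_H(1_{\Sigma_3})\|\le C_5R^3\lambda^re^{\omega n}.
\end{equation}

Since $R$ is linear in $r$, we can choose $r$ with $C_4/R\le1/8$ and $C_5R^3\lambda^r\le1/4$. Then choose $n>M$ with $N_r'/n\le1/8$ and $\eta:=\frac1n\log\frac43<\omega$. None of these choices involves $H$. By \eqref{eq:bad} and \eqref{eq:good},
\[
\|\pi_H(1_{\Sigma(n)})\|\le\sharp\Sigma_1+\sharp\Sigma_2+\|\pi_H(1_{\Sigma_3})\|\le\tfrac34e^{\omega n}=e^{(\omega-\eta)n}.
\]
Now apply Lemma \ref{lem:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Replacing $P$ by a subgroup, we may assume that it is finitely generated. Let $\nu$ be the uniform measure on a finite symmetric generating set of $P$. By Kesten's amenability criterion, the norm $\lambda$ of $\nu$ on $\ell^2(P)$ is less than $1$.

If $H$ meets each conjugate of $P$ in an amenable subgroup, then $P$ acts on $G/H$ with amenable stabilizers. So the restriction of $\pi_H$ to $P$ is weakly contained in the regular representation of $P$. Thus $\|\pi_H(\nu)\|\le\lambda$, and Proposition \ref{prop:spectral} applies.

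Now suppose that $P$ has no Morse element and that $H$ is stable. Then each $H\cap gPg^{-1}$ is a torsion subgroup of the hyperbolic group $H$, so it is finite. Finally, every element of $F_2\times\mathbb Z$ lies in a copy of $\mathbb Z^2$, so none of them is Morse.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
The groups in cases 1 and 2 are acylindrically hyperbolic \cite{Osi}. In case 1, choose a curve with a complementary component that is not a pair of pants. The twist about this curve, together with a free group of rank two supported on that component, generates a copy of $F_2\times\mathbb Z$. It has no pseudo-Anosov element, so its conjugates meet purely pseudo-Anosov subgroups trivially. In case 2, the automorphisms $x_3\mapsto ux_3v$ with $u,v\in\langle x_1,x_2\rangle$, fixing the other generators, give a copy of $F_2\times F_2$.

In cases 3 and 4 we have $\omega(G)>0$, so there is nothing to prove if all stable subgroups are finite. Otherwise $G$ has a Morse element, and we claim that $G$ is acylindrically hyperbolic. In case 3 a Morse element is contracting \cite{CS}, and the claim follows from \cite{Sis,Osi}. In case 4, by \cite{MO}, the group is acylindrically hyperbolic, or virtually polycyclic, or has an infinite cyclic normal subgroup. The second option is excluded by $F_2<G$, and the third by the Morse element. Theorem \ref{thm:gap} now applies in all cases.
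\end{proof}

\section{Stable subgroups of almost full growth}\label{sec:large}

To prove Theorem \ref{thm:nogap}, we find a normal subgroup with virtually abelian quotient whose finite subsets all lie in stable subgroups. The next lemma shows why this is enough. For actions with contracting elements, statements of this kind are known; see \cite{Yan,Cou}.

\begin{Lemma}\label{lem:exhaust}
Let $G$ be finitely generated and acylindrically hyperbolic, and let $N\lhd G$ have virtually abelian quotient. Then
\[
\sup\{\omega(H):H<N\text{ is finitely generated}\}=\omega(G).
\]
\end{Lemma}

\begin{proof}
The subgroup $N$ is infinite. Take $E\subseteq N$ and $K_0$ from Lemma \ref{lem:extension}, and put $\ell=\max_{e\in E}|e|$. Enlarge $K$ so that $K\ge K_0$; this preserves \eqref{eq:regular}. Let $W=C\ell$ be the bound in Lemma \ref{lem:splitting} for $(K,\ell)$-splittings.

Let $m$ be large. By \eqref{eq:regular} and Theorem \ref{thm:DY}, at least $e^{\omega m}/2$ elements $p\in\Sigma(m)$ have $0$ and $m$ as regular times and satisfy $\|p\|\ge2\varepsilon m$. Since $G/N$ has polynomial growth, some coset of $N$ contains a set $\mathcal A$ of such elements with $\sharp\mathcal A\ge e^{\omega m-o(m)}$. Let $H<N$ be generated by $E$ and by the elements $pep'^{-1}$ with $p,p'\in\mathcal A$ and $e\in E$.

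Take any $a_1,\dots,a_{2k}$ with $a_i\in\mathcal A$ for odd $i$ and $a_i\in\mathcal A^{-1}$ for even $i$. Put $z_{2k+1}=1$. For $i=2k,\dots,1$, choose $e_i\in E$ with $(a_i^{-1}o|e_iz_{i+1}o)_o\le K_0$, and put $z_i=a_ie_iz_{i+1}$. Then $z_1\in H\cap B(2k(m+\ell))$. Let $\gamma_i$ be the path from $1$ to $z_i$ made of geodesics for $a_i,e_i,a_{i+1},\dots$, where for each $a_j$ we use the fixed geodesic or its reverse.

We claim that every $\gamma_i$ is $K$-regular. Suppose that $\gamma_{i+1}$ is. Then $z_i=a_ie_iz_{i+1}$ is a $(K,\ell)$-splitting. The required inequality holds along $a_i$ by the choice of $\mathcal A$. It holds along $e_i$ because $2\varepsilon m-\ell\ge\varepsilon(m+\ell)$. For the vertex $y$ that lies $j$ steps after $a_ie_i$, Lemma \ref{lem:splitting}(1) gives
\[
\|y\|\ge h_{z_io}(y)\ge\|a_i\|-K+\varepsilon j-W\ge\varepsilon(m+\ell+j),
\]
since $m$ is large. This proves the claim.

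By Lemma \ref{lem:splitting}(2), $a_i$ lies within $W$ of a fixed geodesic from $1$ to $z_i$, and $|a_i|=m$. So $z_i$ determines $(a_i,e_i,z_{i+1})$ up to $C'$ possibilities, with $C'$ independent of $m$ and $k$. We therefore obtain at least $(\sharp\mathcal A/C')^{2k}$ distinct elements $z_1$. Hence
\[
\omega(H)\ge\frac{\log(\sharp\mathcal A/C')}{m+\ell},
\]
and the right side tends to $\omega$ as $m\to\infty$.
\end{proof}

Let $Y$ be a compact connected special cube complex. Its hyperplanes are embedded and two-sided, and so are those of its finite covers. Let $Y'$ be a finite connected cover with $k$ hyperplanes. Signed counts of crossings with these hyperplanes define a homomorphism
\[
\varphi_{Y'}:\pi_1Y'\to\mathbb Z^k.
\]
If $Y''$ covers $Y'$, then $\ker\varphi_{Y''}\subseteq\ker\varphi_{Y'}$.

\begin{Lemma}\label{lem:crossing}
For every $1\ne g\in\pi_1Y$ there is a finite cover $Y'$ such that $\langle g\rangle\cap\ker\varphi_{Y'}=1$.
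\end{Lemma}

\begin{proof}
Reading the hyperplanes crossed by a loop embeds $\pi_1Y$ in a right-angled Artin group $A$ \cite{HW}. Let $s$ be a generator that occurs in a cyclically reduced conjugate of $g$. Write
\[
A=\langle A',s\mid[s,L]=1\rangle,
\]
where $A'$ is generated by the other generators and $L$ by those that commute with $s$. Then $g$ is loxodromic on the Bass--Serre tree of this splitting.

The subgroup $L$ is a retract of the residually finite group $A'$, so it is separable. We can therefore choose a finite quotient $\bar A'$ of $A'$ such that a cyclically reduced form of $g$ stays cyclically reduced in $\bar A=\langle\bar A',s\mid[s,\bar L]=1\rangle$. Thus the image $\bar g$ is loxodromic on the Bass--Serre tree $\mathcal T$ of the virtually free group $\bar A$.

By M.~Hall's theorem there are a free subgroup $F<\bar A$ of finite index and a power $\bar g^n\in F$ that is represented by an embedded circle in the graph $F\backslash\mathcal T$. Let $Y'$ be the cover that corresponds to the preimage of $F$ in $\pi_1Y$. The $1$-skeleton of $Y'$ maps to $F\backslash\mathcal T$. Edges labelled $s$ go to edges, with parallel edges having the same image, and all other edges are collapsed. So the signed count of passages through one edge of the circle is an integer combination of the coordinates of $\varphi_{Y'}$. This count equals $\pm1$ on $g^n$.
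\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nogap}]
Let $G_0=\pi_1Y$ have finite index in $G$, with $Y$ compact and special. Genevois \cite{Gen} proved that a compact special group with no subgroup $F_2\times\mathbb Z$ is hyperbolic relative to finitely many free abelian subgroups $P_1,\dots,P_l$. As $G$ is not virtually abelian, this structure is non-elementary. By \cite{Dru}, $G$ is then non-elementary relatively hyperbolic too, and so it is acylindrically hyperbolic.

Suppose that $P_i\cap\ker\varphi_{Y'}$ is non-trivial for some finite cover $Y'$. By Lemma \ref{lem:crossing}, a further cover lowers the rank of this intersection. After finitely many steps we reach a finite cover $Y'$, which we may take to be regular, such that $N_0=\ker\varphi_{Y'}$ meets every $P_i$ trivially. Applying the lemma once more, we may also assume that $\varphi_{Y'}\ne0$. Then $N_0$ has infinite index. Deck transformations permute the hyperplanes of $Y'$, so $N_0$ is normal in $G_0$. Hence $N_0$ meets every $G_0$-conjugate of every $P_i$ trivially.

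Let $\hat Y$ be the cover of $Y'$ with fundamental group $N_0$. Counting crossings from the base vertex gives each vertex of $\hat Y$ a coordinate vector in $\mathbb Z^k$, and each vector is taken by finitely many vertices. Let $Y_m$ be the component of the base vertex in the subcomplex spanned by the vertices with coordinates in $[-m,m]^k$. It is compact.

The edges at a corner of a cube are dual to distinct hyperplanes of $Y'$, so they change distinct coordinates. If these edges lie in $Y_m$, then so does the cube. Thus $Y_m$ is locally convex. It follows that $\pi_1Y_m$ is an undistorted subgroup of $G_0$, and $N_0$ is the increasing union of these subgroups.

An undistorted subgroup of a relatively hyperbolic group that meets all conjugates of the peripheral subgroups trivially is stable \cite{Tra}. So each $\pi_1Y_m$ is stable in $G_0$, hence in $G$, and it has infinite index.

Finally, let $N$ be the intersection of the finitely many $G$-conjugates of $N_0$. Then $N\lhd G$ and $G/N$ is virtually abelian. Every finitely generated subgroup of $N$ lies in some $\pi_1Y_m$. By Lemma \ref{lem:exhaust}, $\omega(\pi_1Y_m)\to\omega(G)$.
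\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:special}]
These groups act geometrically on CAT(0) cube complexes and are virtually compact special. So the first statement follows from Corollary \ref{cor:examples}(3) and Theorem \ref{thm:nogap}.

A graph that is not a disjoint union of complete graphs contains an induced path on three vertices, and this path gives a subgroup $F_2\times\mathbb Z$. A disjoint union of complete graphs defines a free product of free abelian groups. There all non-trivial elements have abelian centralizers, so there is no subgroup $F_2\times\mathbb Z$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AZ} C. Abbott and S. Zbinden, \emph{Connections between the topology of the Morse boundary, the Morse local-to-global property and acylindrical hyperbolicity}, arXiv:2605.11126.
\bibitem{CS} R. Charney and H. Sultan, \emph{Contracting boundaries of CAT(0) spaces}, J. Topol. 8 (2015).
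\bibitem{Cho} I. Choi, \emph{Acylindrically hyperbolic groups and counting problems}, arXiv:2504.20985.
\bibitem{CRSZ} M. Cordes, J. Russell, D. Spriano, and A. Zalloum, \emph{Regularity of Morse geodesics and growth of stable subgroups}, J. Topol. 15 (2022); arXiv:2008.06379.
\bibitem{Cor} K. Corlette, \emph{Hausdorff dimensions of limit sets I}, Invent. Math. 102 (1990).
\bibitem{Cou} R. Coulon, \emph{Patterson--Sullivan theory for groups with a strongly contracting element}, Ergodic Theory Dynam. Systems 44 (2024).
\bibitem{CDS} R. Coulon, F. Dal'Bo, and A. Sambusetti, \emph{Growth gap in hyperbolic groups and amenability}, Geom. Funct. Anal. 28 (2018).
\bibitem{CDST} R. Coulon, R. Dougall, B. Schapira, and S. Tapie, \emph{Twisted Patterson--Sullivan measures and applications to amenability and coverings}, Mem. Amer. Math. Soc. (2025).
\bibitem{DFW} F. Dahmani, D. Futer, and D. Wise, \emph{Growth of quasiconvex subgroups}, Math. Proc. Cambridge Philos. Soc. 167 (2019).
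\bibitem{DY} L. Ding and W. Yang, \emph{Growth gaps and exponential genericity in acylindrically hyperbolic groups}, arXiv:2607.25578.
\bibitem{Dru} C. Dru\c{t}u, \emph{Relatively hyperbolic groups: geometry and quasi-isometric invariance}, Comment. Math. Helv. 84 (2009).
\bibitem{DT} M. Durham and S. Taylor, \emph{Convex cocompactness and stability in mapping class groups}, Algebr. Geom. Topol. 15 (2015).
\bibitem{Gen} A. Genevois, \emph{Negative curvature in graph braid groups}, Internat. J. Algebra Comput. 31 (2021).
\bibitem{HW} F. Haglund and D. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008).
\bibitem{HL} S. Han and Q. Liu, \emph{Growth rate gap for stable subgroups}, arXiv:2412.11244.
\bibitem{Kes} H. Kesten, \emph{On the number of self-avoiding walks}, J. Math. Phys. 4 (1963).
\bibitem{Leg} X. Legaspi, \emph{Growth of quasi-convex subgroups in groups with a constricting element}, Groups Geom. Dyn. 18 (2024).
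\bibitem{LW} J. Li and D. Wise, \emph{No growth-gaps for special cube complexes}, Groups Geom. Dyn. 14 (2020).
\bibitem{MO} A. Minasyan and D. Osin, \emph{Acylindrical hyperbolicity of groups acting on trees}, Math. Ann. 362 (2015).
\bibitem{Osi} D. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016).
\bibitem{Rag} K. Ragosta, \emph{Growth rates, stable subgroups, and regular languages}, arXiv:2607.01872.
\bibitem{Sis} A. Sisto, \emph{Contracting elements and random walks}, J. Reine Angew. Math. 742 (2018).
\bibitem{SY} A. Skenderi and G. Yehuda, \emph{Growth gaps and generating sets}, arXiv:2608.19101.
\bibitem{Tra} H. C. Tran, \emph{On strongly quasiconvex subgroups}, Geom. Topol. 23 (2019).
\bibitem{Yan} W. Yang, \emph{Statistically convex-cocompact actions of groups with contracting elements}, Int. Math. Res. Not. (2019).
\end{thebibliography}

\end{document}
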